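\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Cert}{\mathsf{C}}
\newcommand{\E}{\mathbb{E}}

\title{The Query Complexity of Certification,\\ With and Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the certification problem, an algorithm has black-box access to a function $f:\zo^n\to\zo$ of certificate complexity at most $k$ and must find a size-$k$ certificate for a given input. Blanc, Koch, Lange, and Tan solved it for monotone $f$ with $O(k^8\log n)$ queries. Gupta and Manoj improved this to $O(k\log n)$ and left the case of arbitrary $f$ open.

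We show that for monotone functions the deterministic query complexity equals that of adaptive group testing, for every $n$ and $k$. In particular, it is $\log_2\binom nk+O(k)$. Our main result removes monotonicity at a price that is additive and independent of $n$: every function can be certified, with bounded error, using
\[
\log_2\binom nk+O\Big(\frac{4^k}{\sqrt k}\log^7 k\Big)
\]
queries. We also prove a lower bound of $\Omega\big((4^k/\sqrt k)\log\log k\big)$. So the additive term is optimal up to a factor $\mathrm{polylog}(k)$, and this factor cannot be removed entirely. The lower bound refutes the $O(2^kk\log n)$ upper bound stated in earlier work.
\end{abstract}

\section{Introduction}

A certificate explains the value of a function on an input by pointing to a few coordinates that force this value.

\begin{definition}[Certificate complexity]
A set $S\subseteq[n]$ is a \emph{certificate} for $f:\zo^n\to\zo$ at $x$ if $f$ is constant on the inputs that agree with $x$ on $S$. The \emph{certificate complexity} $\Cert(f)$ is the least $k$ such that every input has a certificate of size at most $k$.
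\end{definition}

Motivated by the explanation of black-box classifiers, Blanc, Koch, Lange, and Tan~\cite{BKLT22} asked how many evaluations of $f$ it takes to find one.

\begin{quote}
\textbf{Certification Problem.} The algorithm receives $k$, an input $x^\star$, and an oracle for a function $f$ with $\Cert(f)\le k$. It must return a certificate for $f$ at $x^\star$ of size at most $k$.
\end{quote}

Their main theorem is that $O(k^8\log n)$ queries suffice if $f$ is monotone. Gupta and Manoj~\cite{GM23} lowered this to $k(\log n+O(1))$. We strengthen the theorem in two ways: we find the optimal number of queries, and we drop the hypothesis of monotonicity.

\subsection{Our results}

Logarithms are to base $2$, and throughout
\[
\beta=\binom{2k}{k}=\Theta\big(4^k/\sqrt k\big).
\]

\subsubsection{The exact complexity for monotone functions}

In \emph{group testing}, an unknown set of exactly $k$ out of $n$ items is defective, and a test reveals whether a chosen set contains a defective item. Let $M(k,n)$ be the least number of adaptive tests that identify the defective set in the worst case.

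\begin{theorem}[Monotone functions]\label{thm:mono}
Let $1\le k<n$. If $f(x^\star)$ is given, the deterministic query complexity of certifying monotone functions is exactly $M(k,n)$.
\end{theorem}

One more query supplies $f(x^\star)$. Hwang~\cite{Hwa72} proved $M(k,n)\le\log\binom nk+k$, and Allemann~\cite{All13} proved $M(k,n)\le\log\binom nk+0.255k+O(\log k)$ for $n\ge2k$. Conversely, the \emph{counting bound} of~\cite[Section 7.2]{BKLT22} says that success probability $1/2$ requires $\log\binom nk-1$ queries, even for conjunctions. Randomness therefore saves at most $k+1$ queries, and the complexity is $(1+o(1))\log\binom nk$ whenever $k=o(n)$.

\subsubsection{A near-optimal algorithm for arbitrary functions}

Our main result is that the same leading term suffices for all functions.

\begin{theorem}[Arbitrary functions]\label{thm:main}
Let $4\le k<n$. There is an algorithm that, for every $f$ with $\Cert(f)\le k$ and every $x^\star$, makes at most
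\[
\log\binom nk+O(\beta\log^7k)
\]
queries and returns a certificate of size at most $k$ with probability at least $2/3$. Error probability $\delta$ can be achieved with $O\big(\log\binom nk+\beta\log^7k+2^k\log(1/\delta)\big)$ queries in expectation.
\end{theorem}

For $k\le\frac12\log\log n$ the first bound is $(1+o(1))k\log n$. In that range monotonicity does not even help with the leading constant.

\subsubsection{Lower bounds}

The other terms in Theorem~\ref{thm:main} are needed too.

\begin{theorem}[Lower bounds]\label{thm:lb}
Let $k\ge4$. Suppose that an algorithm solves the certification problem for all functions with error at most $\delta\le1/3$, making at most $q$ queries in expectation. Then:
\begin{enumerate}
\item[(a)] $q=\Omega(\beta)$ if $n\ge2k$, even for functions computed by circuits with two negation gates;
\item[(b)] $q=\Omega(\beta\log\log k)$ if $n\ge3k$;
\item[(c)] $q=\Omega(2^k\log(1/\delta))$ if $n\ge8k^2$ and $\delta\ge1/n$.
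\end{enumerate}
\end{theorem}

Table~\ref{tab} collects the results. With error $1/\mathrm{poly}(n)$, which is the convention of~\cite{BKLT22}, the expected query complexity is $\Theta(2^k\log n)$ for $4\le k\le\log\log n$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Setting & Upper bound & Lower bound\\ \hline\hline
Monotone, deterministic & $M(k,n)$ & $M(k,n)$\\ \hline
Arbitrary, error $1/3$ & $\log\binom nk+O(\beta\log^7k)$ & $\Omega\big(\log\binom nk+\beta\log\log k\big)$\\ \hline
Arbitrary, error $1/\mathrm{poly}(n)$ & $O(2^k\log n+\beta\log^7k)$ & $\Omega(2^k\log n+\beta\log\log k)$\\ \hline
\end{tabular}
\caption{The first row assumes that $f(x^\star)$ is given, and the second that $n\ge3k$. The third assumes $n\ge8k^2$ and counts expected queries.}\label{tab}
\end{table}

\subsection{Prior work}

\paragraph{Monotone functions.} Valiant~\cite{Val84} and Angluin~\cite{Ang88} find a certificate with about $n$ queries. Besides~\cite{BKLT22,GM23}, there is work in constraint solving on minimal sets that satisfy a monotone predicate. It gives $O(k\log(n/k)+k)$ queries~\cite{Jun04,MJB13}. These faster methods, like that of~\cite{GM23}, are particular splitting strategies. Theorem~\ref{thm:mono} is a short argument showing that \emph{every} group testing strategy can be used.

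\paragraph{Arbitrary functions.} For arbitrary $f$, \cite{BKLT22} prove a lower bound of $\Omega(2^k+k\log n)$ and state an upper bound of $O(2^kk\log n)$. Gupta and Manoj list closing this gap as open.

Theorem~\ref{thm:lb}(a) with $n=2k$ shows that the stated upper bound is false. The proof in~\cite[Section 8.1]{BKLT22} asserts that a uniform example eliminates a wrong candidate $S$ with probability at least $2^{-k}$. This holds conditionally on the example agreeing with $x^\star$ on $S$, an event that itself has probability $2^{-k}$. Once corrected, the proof gives $O(4^kk\log n)$. The main theorem of that paper is unaffected.

With an $\mathsf{NP}$ oracle, \cite{BKLST23} find certificates of size $O(k^5)$ for arbitrary circuits. They also point out why the monotone methods fail in general: a certificate that is minimal under inclusion can be exponentially larger than $\Cert(f)$.

\paragraph{Borrowed ideas.} We reduce the number of variables by random projection, as Bshouty and Haddad-Zaknoon~\cite{BH19} do for learning decision trees. Together with the corrected bound above, this already yields $O(k^24^k+k\log n)$. Most of our work goes into the remaining factor of about $k^{5/2}$. We use Bollob\'as's set-pair method~\cite{Bol65} in the probabilistic form of Tuza~\cite{Tuz87}. We also use color coding~\cite{AYZ95}, which was applied to hidden hitting set instances in~\cite{BGKMS18}.

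Our lower bounds start from the threshold function with a planted point, which \cite{GM23} use to show that a \emph{shortest} certificate is hard to find. The proof of Theorem~\ref{thm:lb}(c) adapts the Kleitman--Spencer bound for universal sets~\cite{KS73}.

\section{Overview of the algorithm and its analysis}

Describe an input by the set of coordinates where it differs from $x^\star$, and call it a \emph{zero} if its value differs from $f(x^\star)$. A certificate is then a set that meets every zero. A uniform input tests all candidates at once, and it exposes any given wrong candidate with probability at least $4^{-k}$. Even after reducing $n$ to $2^{O(k)}$, a union bound over the candidates costs a further factor $k^2$.

\subsection{The three components of the algorithm}

\begin{enumerate}
\item \emph{Finding cores.} With $O(\beta)$ queries we collect many small zeros. The minimal sets of size at most $k$ that meet all of them are the \emph{cores}, and every solution contains one. We show that afterwards no zero is disjoint from more than $L=2^{O(\log^3k)}$ cores.

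\item \emph{Querying only light inputs.} It now suffices to query inputs that are disjoint from between $1$ and $L$ cores. We call these \emph{light}. An input of uniformly random density exposes a wrong candidate with probability $\Omega(1/(k\beta))$, but it is light with probability only $O((\log L)/k)$. So $O(\beta\log L)$ queries make one pass, in which each wrong candidate is exposed with constant probability.

\item \emph{Sieving.} A core may lack $O(\log k)$ elements of a solution, and there are too many ways to add them. Color coding cuts down the number of ways, so that $\mathrm{polylog}(k)$ passes discard most cores that cannot be completed. So few light inputs then remain relevant that we can afford the full union bound.
\end{enumerate}

\subsection{The lower bounds}

A threshold function on about $2k$ variables can hide one certificate that is shorter than all the others by one coordinate. Finding it takes $\Omega(\beta)$ queries. But the certificate complexity of this function is the larger size, so the certification problem does not ask for the hidden certificate. We add a few \emph{guard} variables that make certificates at $x^\star$ more expensive than elsewhere, and this forces the algorithm to find it. The factor $\log\log k$ comes from placing a coupon collector's problem at each possible hiding place.

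\section{Discussion and future work}

The cleanest conceivable answer for arbitrary functions would be $\Theta(k\log(n/k)+\beta)$, and Theorem~\ref{thm:lb}(b) disproves it. We do not determine the exact order: the factor multiplying $\beta$ lies between $\log\log k$ and $\log^7k$. We have not optimized the exponent $7$, and we suspect that the lower bound is closer to the truth.

Theorem~\ref{thm:main} bounds queries only, and we make no claim about running time. For monotone functions, any further deterministic improvement is by Theorem~\ref{thm:mono} an improvement in group testing.

\section{Preliminaries}

Outside Section~\ref{sec:mono}, we identify an input with the set $y\subseteq[n]$ of coordinates where it differs from $x^\star$. After one query we may negate $f$ so that $f(\varnothing)=1$. A \emph{zero} is a set $y$ with $f(y)=0$. A certificate with no input specified is a certificate at $\varnothing$, that is, a set that meets every zero.

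\paragraph{$0$-certificates.} A \emph{$0$-certificate} is a pair $T=(P,N)$ of disjoint sets with $|P|+|N|\le k$ such that every $y$ with $P\subseteq y$ and $N\cap y=\varnothing$ is a zero. We identify $T$ with this family of inputs. Every zero lies in some $0$-certificate.

We say that $T$ \emph{refutes} $S$ if $P\cap S=\varnothing$. In that case $T[S]$ denotes the members of $T$ that are disjoint from $S$. A set fails to be a certificate exactly when some $0$-certificate refutes it. Hence:
\begin{equation}\label{eq:test}
\text{if $S$ is not a certificate, at least a $2^{-k}$ fraction of the inputs disjoint from $S$ are zeros.}
\end{equation}

\paragraph{Two distributions.} Let $\mu$ be the uniform distribution on inputs. If $T=(P,N)$ refutes $S$ and $|S|\le k$, then
\begin{equation}\label{eq:mu}
\mu(T[S])=2^{-|P|-|N\cup S|}\ge4^{-k}.
\end{equation}
On any finite ground set, let $\pi$ be the distribution that draws $p\in[0,1]$ uniformly and then includes each element independently with probability $p$. For disjoint $P,Q$ with $|P|+|Q|=s\le2k$,
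\begin{equation}\label{eq:pi}
\Pr_{y\sim\pi}[P\subseteq y,\ Q\cap y=\varnothing]=\int_0^1p^{|P|}(1-p)^{|Q|}\,dp=\frac1{(s+1)\binom s{|P|}}\ge\frac1{(2k+1)\beta}.
\end{equation}

\paragraph{Two basic lemmas.} A \emph{block} is the set $P$ of some $0$-certificate $(P,N)$. Blocks are zeros of size at most $k$.

\begin{lemma}[Shrinking]\label{lem:shrink}
Given a zero $y$, we can find a block $B\subseteq y$ with $O(k^2\log n)$ queries.
\end{lemma}
\begin{proof}
While $|y|>k$, split $y$ into $k+1$ nearly equal parts. If $y\in(P,N)$, then some part misses $P$, and deleting it leaves a zero. With $k+1$ queries we find a part whose deletion leaves a zero. Each round removes at least a $1/(2k+2)$ fraction of $y$, so there are $O(k\log n)$ rounds.

Next delete single elements for as long as this leaves a zero, using $O(k^2)$ queries. Let $B$ be the result and take a $0$-certificate $(P,N)$ containing it. An element of $B\setminus P$ could be deleted, so $B=P$.
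\end{proof}

\begin{lemma}[cf.~\cite{Sim83}]\label{lem:junta}
If $\Cert(f)\le k$, then $f$ depends on at most $k4^k$ coordinates.
\end{lemma}
\begin{proof}
Suppose that flipping $i$ changes the value at $x$. It then does so at every input that agrees with $x$ on the union of certificates for $x$ and its flip. These inputs form at least a $4^{-k}$ fraction of the cube. On the other hand, at most $k$ coordinates change the value at any one input, since they all belong to its certificate.
\end{proof}

\section{Monotone functions: Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

Write $1_Y$ for the indicator vector of $Y$.

\paragraph{Lower bound.} Let $f$ be the conjunction of an unknown $k$-set $D$, and let $x^\star=1^n$. The only certificate of size at most $k$ is $D$. A query at $x$ is exactly the group test of $\{i:x_i=0\}$.

\paragraph{Upper bound.} Replacing $f(x)$ by $1-f(1^n-x)$ if necessary, assume that $f(x^\star)=1$. Start with $Y=\{i:x^\star_i=1\}$ and simulate an optimal group testing strategy. When it tests $G$, query $f(1_{Y\setminus G})$.
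\begin{itemize}
\item If the value is $1$, answer ``negative'' and replace $Y$ by $Y\setminus G$.
\item If the value is $0$, answer ``positive''.
\end{itemize}
We always have $f(1_Y)=1$, so $Y$ is a certificate by monotonicity. If ever $|Y|\le k$, output $Y$.

Consider any moment at which $|Y|>k$. Take a certificate $S$ at $1_Y$ with $|S|\le k$. Then $f(1_{S\cap Y})=1$. Choose a $k$-set $D$ with $S\cap Y\subseteq D\subseteq Y$, so that $f(1_D)=1$.

All answers given so far are correct for the defective set $D$. A negative test is disjoint from $Y$, and hence from $D$. A positive test $G$ had $f(1_{Y'\setminus G})=0$ for some $Y'\supseteq D$, so $D\not\subseteq Y'\setminus G$ and $G$ meets $D$.

The answers are thus always consistent with some defective set, and the strategy stops within $M(k,n)$ tests. It outputs the unique consistent set, which is the set $D$ chosen for the final $Y$. This set is a certificate, because $1_D\le x^\star$ and $f(1_D)=1$. \qed

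\section{First component of Theorem~\ref{thm:main}: Finding cores}\label{sec:cores}

Until Section~\ref{sec:largen}, assume that $k\ge k_0$ for a large absolute constant $k_0$, and that $n\le2^{5k}$. There are then at most $2^{6k^2}$ sets of size at most $k$, and at most $2^{6k^2}$ $0$-certificates. The notation $o(1)$ refers to $k\to\infty$. Set
\begin{gather*}
K=k^7,\qquad d=\lceil\log K\rceil,\qquad D=\lceil8\ln(4K)\rceil,\qquad R=3(k+1)^D,\\
K'=8KR,\qquad a=d+\lceil\log(4K')\rceil,\qquad L=K'(k+1)^{2a}.
\end{gather*}
Thus $d,D=O(\log k)$, $a=O(\log^2k)$ and $\log L=O(\log^3k)$.

\begin{algo}[Finding cores]\label{alg:cores}
Query $t=\lceil4^k/k^4\rceil$ independent uniform inputs, one after another. Shrink each zero among them to a block by Lemma~\ref{lem:shrink}, and record the block.
\end{algo}

A \emph{core} is a set of size at most $k$ that meets every recorded block and is minimal with this property. Every certificate of size at most $k$ contains a core.

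\begin{theorem}\label{thm:cores}
Algorithm~\ref{alg:cores} makes $O(\beta)$ queries. With probability $1-o(1)$, every core of size less than $k-d$ is a certificate, and every zero is disjoint from at most $L$ cores.
\end{theorem}

\subsection{Structural properties of cores}

Call a set $S$ \emph{sparse} if the zeros disjoint from $S$ have $\mu$-measure at most $K4^{-k}$. For a $0$-certificate $T=(P,N)$, call an input $y$ \emph{$T$-tame} if every block $B\subseteq y$ has $|B\setminus P|\le D$. Shrinking a $T$-tame zero therefore produces a block that is almost contained in $P$.

\begin{lemma}\label{lem:tame}
If $S$ is sparse, $|S|\le k$, and $T=(P,N)$ refutes $S$, then at least half of $T[S]$ is $T$-tame.
\end{lemma}
\begin{proof}
Suppose not. We construct $0$-certificates $T_j=(P_j,N_j)$ for $1\le j\le2K+1$, all refuting $S$, such that $|P_j\setminus P|>D$ and $|P_i\setminus P_j|\ge D/4$ for $i<j$.

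Given $T_1,\dots,T_{j-1}$, draw $y$ uniformly from $T[S]$. The elements of $P_i\setminus P$ are absent from $y$ independently, each with probability at least $1/2$. By Hoeffding's inequality,
\[
\Pr\big[\,|P_i\setminus y|<D/4\,\big]\le e^{-D/8}\le\frac1{4K}.
\]
There are at most $2K$ values of $i$, and more than half of $T[S]$ is not tame. So some $y\in T[S]$ is not tame and has $|P_i\setminus y|\ge D/4$ for all $i<j$. Choose $T_j$ with $P_j\subseteq y$ and $|P_j\setminus P|>D$. It has the required properties.

For $i<j$, a uniform member of $T_j[S]$ contains $P_i$ with probability at most $2^{-D/4}\le1/(4K)$. Hence at least half of $T_j[S]$ lies outside all earlier $T_i$. By \eqref{eq:mu}, the zeros disjoint from $S$ have measure at least $(2K+1)4^{-k}/2$. This contradicts sparsity.
\end{proof}

\begin{lemma}\label{lem:close}
Call two cores \emph{close} if they share more than $k-a$ elements. Each core is close to at most $(k+1)^{2a}$ cores.
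\end{lemma}
\begin{proof}
If $C'$ is close to $C$, then $X=C\cap C'$ arises from $C$ by deleting fewer than $a$ elements. This leaves at most $(k+1)^a$ choices for $X$.

Grow a tree from $X$ as follows. At a set of size less than $k$ that misses some recorded block, pick one such block and branch on which of its at most $k$ elements to add. The depth is at most $a$, so there are at most $k^a$ leaves. Any core containing $X$ contains a leaf that meets all recorded blocks, and equals that leaf by minimality.
\end{proof}

\subsection{Sampling lemmas}

\begin{lemma}\label{lem:sparse}
With probability $1-o(1)$, every core is sparse at the end of Algorithm~\ref{alg:cores}.
\end{lemma}
\begin{proof}
If some sampled zero is disjoint from $S$, then so is its block, and $S$ is not a core. A set that is not sparse escapes this with probability at most $\exp(-tK4^{-k})\le e^{-k^3}$. Take a union bound over the at most $2^{6k^2}$ sets.
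\end{proof}

For a $0$-certificate $T$, let $U_T$ be the set of $T$-tame members of $T$ that are disjoint from some current core. Equivalently, they are disjoint from some set of size at most $k$ that meets all blocks recorded so far. So $U_T$ can only shrink as the algorithm runs.

\begin{lemma}\label{lem:UT}
With probability $1-o(1)$, at the end of Algorithm~\ref{alg:cores} every $0$-certificate $T$ has $\mu(U_T)<\rho:=K'4^{-k}/4$.
\end{lemma}
\begin{proof}
Fix $T=(P,N)$, and call a sample a \emph{hit} if it lies in the current $U_T$. We first show that there are never more than $R$ hits.

For the $i$th hit, let $C_i$ be a current core disjoint from it, let $B_i$ be its block, and put $X_i=B_i\setminus P$. Then $|X_i|\le D$ and $X_i\cap C_i=\varnothing$. For $j>i$, the core $C_j$ meets $B_i$ and misses $P$, so it meets $X_i$.

Form a random set $Z$ by including each coordinate independently with probability $1/(k+1)$. The events $\{X_i\subseteq Z,\ C_i\cap Z=\varnothing\}$ are pairwise disjoint. Each has probability at least $(k+1)^{-D}(1-\frac1{k+1})^k\ge1/R$. So there are at most $R$ hits.

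If $\mu(U_T)\ge\rho$ at the end, then this held throughout, and every sample was a hit with conditional probability at least $\rho$. Since $t\rho\ge2k^3R$, the probability of this is at most
\[
\Pr[\mathrm{Bin}(t,\rho)\le R]\le e^{-t\rho/8}\le e^{-k^3/4}.
\]
Take a union bound over $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cores}}

\paragraph{Query complexity.} Each sample costs $O(k^2\log n)=O(k^3)$ queries, for a total of $O(4^k/k)=O(\beta)$.

\paragraph{Correctness.} Assume the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:UT}. If $T=(P,N)$ refutes a core $C$, then sparsity and \eqref{eq:mu} give $|P|+|N|+|C\setminus N|\ge2k-\log K$. Therefore
\begin{equation}\label{eq:big}
|C\setminus N|\ge k-d.
\end{equation}
In particular, smaller cores are certificates.

Suppose that a zero is disjoint from more than $L$ cores. A $0$-certificate $T=(P,N)$ containing it refutes all of them. By Lemma~\ref{lem:close}, we can greedily choose $C_1,\dots,C_{K'}$ among them with no two close. For $i\ne j$, \eqref{eq:big} gives
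\[
|C_i\setminus(N\cup C_j)|\ge(k-d)-(k-a)\ge\log(4K').
\]
So at most a $1/(4K')$ fraction of $T[C_j]$ lies in $T[C_i]$. With Lemma~\ref{lem:tame}, at least a quarter of $T[C_j]$ is $T$-tame and lies in no other $T[C_i]$. Summing over $j$ gives $\mu(U_T)\ge K'4^{-k}/4$, a contradiction. \qed

\section{Completing the proof of Theorem~\ref{thm:main}}

From now on, ``core'' refers to the cores at the end of Algorithm~\ref{alg:cores}. An input is \emph{light} if it is disjoint from at least one and at most $L$ cores. A core is \emph{extendable} if it lies in a certificate of size at most $k$. At least one core is extendable.

\subsection{Light inputs and extendable cores}

\begin{lemma}\label{lem:light}
Take any finite list of sets, each of size at least $k/2$. The probability that $y\sim\pi$ is disjoint from at least one and at most $L$ members of the list is at most $2(1+\ln L)/k$.
\end{lemma}
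\begin{proof}
Give each element an independent uniform arrival time in $[0,1]$, and let $y_p$ consist of the elements that have arrived by time $p$. The probability in question is the expected length of the interval of times $p$ at which $y_p$ has the stated property.

Let $\tau$ be the first time at which at most $L$ members are disjoint from $y_\tau$. Given $\tau$ and $y_\tau$, the remaining arrival times are independent and uniform on $(\tau,1]$. So each of these members is still untouched at time $\tau+x$ with probability at most $e^{-kx/2}$. The expected length is at most
\[
\int_0^\infty\min\{1,Le^{-kx/2}\}\,dx=\frac{2(1+\ln L)}k.\qedhere
\]
\end{proof}

A single core can be examined cheaply by the following procedure.

\begin{quote}
$\textsc{Extend}(S)$: Query $k2^k$ uniform inputs disjoint from $S$. If none is a zero, halt the whole algorithm and output $S$. Otherwise shrink one zero to a block $B$. If $|S|<k$, call $\textsc{Extend}(S\cup\{b\})$ for each $b\in B$.
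\end{quote}

Started at a core $C$ with $|C|\ge k-d$, the recursion makes at most $(k+1)^d$ calls. By \eqref{eq:test}, each call outputs a non-certificate with probability at most $e^{-k}$. If $C$ lies in a certificate $S^\star$ of size at most $k$, then some call halts: every block meets $S^\star$, so one branch stays inside $S^\star$ until a halt occurs.

The next lemma says that a core that is not extendable has a short witness to this fact.

\begin{lemma}\label{lem:witness}
Let $C$ be a core that is not extendable, with $|C|\ge k-d$. There is a set $V_C\supseteq C$ of size at most $(k+1)^{d+2}$ such that every $S\supseteq C$ with $|S|\le k$ is refuted by a $0$-certificate $(P,N)$ with $P\cup N\subseteq V_C$.
\end{lemma}
\begin{proof}
Grow a tree from $C$. At a node $S'$, choose a $0$-certificate $(P,N)$ refuting $S'$. If $|S'|<k$, create the children $S'\cup\{b\}$ for $b\in P$. There are at most $(k+1)^d$ nodes. Let $V_C$ consist of $C$ and all coordinates of the chosen $0$-certificates.

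Given $S$, walk down from $C$ through subsets of $S$. If the current $P$ meets $S$, the walk can continue. So it ends at a node whose $0$-certificate refutes $S$.
\end{proof}

\subsection{The algorithm for $n\le2^{5k}$}

Put
\[
m=k^4L(k+1)^{2d+4},\qquad s=\big\lceil(2k+1)\beta\ln\big(2k^4L(m+1)^d\big)\big\rceil.
\]
Then $\log m=O(\log^3k)$ and $s=O(k\beta\log^4k)$.

\begin{algo}[Certifying an arbitrary function]\label{alg:main}\leavevmode
\begin{enumerate}
\item Run Algorithm~\ref{alg:cores}. If some core has size less than $k-d$, output it.
\item Draw $k^4$ inputs from $\pi$. For each light one, call \textsc{Extend} on every core disjoint from it.
\item Choose $h:[n]\to[m]$ uniformly at random. Let $\mathcal H$ list the sets $h(C)$, one for each core $C$ on which $h$ is injective. Draw $s$ sets $z\subseteq[m]$ from $\pi$. Query $f(h^{-1}(z))$ whenever $z$ is disjoint from between $1$ and $L$ members of $\mathcal H$.

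\emph{Discard} a core $C$ if every $J$ with $h(C)\subseteq J\subseteq[m]$ and $|J|\le k$ is disjoint from some $z$ whose query returned $0$.
\item Call an input \emph{active} if it is light and is disjoint from a core that was not discarded. Draw $5k^2(2k+1)\beta$ inputs from $\pi$ and query the active ones. Output any set of size at most $k$ that contains an undiscarded core and meets every zero found in this step.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:small}
Algorithm~\ref{alg:main}, cut off after $O(\beta\log^7k)$ queries, returns a certificate of size at most $k$ with probability at least $0.9$.
\end{theorem}
\begin{proof}
Assume the conclusions of Theorem~\ref{thm:cores}. An output in Step~1 is then correct, so suppose that every core has size at least $k-d\ge k/2$.

\emph{Step 2.} There are at most $k^4L(k+1)^d=2^{O(\log^3k)}$ calls to \textsc{Extend}. They use $2^{k+o(k)}=O(\beta)$ queries and give a wrong output with probability $o(1)$.

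Let $G$ be the set of light inputs that are disjoint from some extendable core. If $\pi(G)>k^{-3}$, then Step~2 halts with probability at least $1-e^{-k}$. So we may assume that $\pi(G)\le k^{-3}$.

\emph{Step 3.} By Lemma~\ref{lem:light} applied to $\mathcal H$, the expected number of queries is at most
\[
s\cdot\frac{2(1+\ln L)}k=O(\beta\log^7k).
\]

An extendable core $C$ is never discarded. Indeed, let $C\subseteq S^\star$ for a certificate $S^\star$ of size at most $k$, and take $J=h(S^\star)$. If $z$ is disjoint from $J$, then $h^{-1}(z)$ is disjoint from $S^\star$ and is not a zero.

Now let $C$ be a core that is not extendable. The map $h$ fails to be injective on $V_C$ with probability at most $|V_C|^2/(2m)\le1/(2k^4L)$. Suppose that it is injective, and fix one of the at most $(m+1)^d$ sets $J\supseteq h(C)$ of size at most $k$.

The set $S=V_C\cap h^{-1}(J)$ contains $C$ and has size at most $k$. By Lemma~\ref{lem:witness}, it is refuted by some $(P,N)$ with $P\cup N\subseteq V_C$. Then $h(P)$ is disjoint from $h(N)\cup J$. By \eqref{eq:pi}, a draw $z$ contains $h(P)$ and misses $h(N)\cup J$ with probability at least $1/((2k+1)\beta)$.

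For such a $z$, the input $h^{-1}(z)$ is a zero. It is disjoint from $C$, and by Theorem~\ref{thm:cores} it is disjoint from at most $L$ cores. So it is queried, and the query returns $0$. By the choice of $s$ and a union bound over $J$, the core $C$ survives with probability at most $1/(k^4L)$ in total.

A light input outside $G$ is disjoint from at most $L$ cores, none of them extendable. It therefore becomes active with probability at most $k^{-4}$. By Markov's inequality, with probability at least $1-1/k$ the active inputs have $\pi$-measure at most $\pi(G)+k^{-3}\le2k^{-3}$. Assume that this holds.

\emph{Step 4.} The expected number of queries is at most $5k^2(2k+1)\beta\cdot2k^{-3}=O(\beta)$. Every certificate of size at most $k$ is an eligible output, so there is a set to output.

Suppose that $S$ has size at most $k$, contains an undiscarded core, and is refuted by $T$. Every member of $T[S]$ is a zero disjoint from that core, and so is active. By \eqref{eq:pi}, the draws all miss $T[S]$ with probability at most $e^{-5k^2}$. Since $2^{6k^2}e^{-5k^2}=o(1)$, with probability $1-o(1)$ no such $S$ is eligible.

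Each event that we assumed fails with probability $o(1)$. Cutting the algorithm off at $100$ times the bound on its expected cost adds at most $0.01$ to the error.
\end{proof}

\subsection{Reducing the number of variables}\label{sec:largen}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_0=2^{5\max\{k,k_0\}}$. A function on at most $n_0$ variables is handled by Theorem~\ref{thm:small} if $k\ge k_0$, and by querying all $O(1)$ inputs otherwise. So let $n>n_0$.

Partition $[n]$ uniformly at random into $n_0$ buckets whose sizes differ by at most one. Two given coordinates share a bucket with probability at most $2/n_0$. By Lemma~\ref{lem:junta}, the relevant coordinates lie in distinct buckets except with probability $k^216^k/n_0\le0.01$. Assume that they do.

For a set $z$ of buckets, let $g(z)$ be the value of $f$ on their union. Then $g$ is $f$ with its relevant coordinates renamed. Find a certificate $H$ for $g$ with $|H|\le k$, as above.

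For each $b\in H$ in turn, query $g$ at $\lceil2^k\ln(100k)\rceil$ uniform inputs disjoint from $H\setminus\{b\}$. If there is no zero among them, delete $b$ from $H$. By \eqref{eq:test}, $H$ remains a certificate throughout, except with probability $0.01$.

If instead we find a zero $z$, then $b\in z$ and $g(z\setminus\{b\})=1$. So bucket $b$ contains a relevant coordinate. Adding a subset of this bucket to the union of $z\setminus\{b\}$ gives a zero of $f$ exactly when the subset contains that coordinate. Binary search finds the coordinate with $\lceil\log\lceil n/n_0\rceil\rceil\le\log(n/k)$ queries.

The coordinates found form a certificate for $f$. The binary searches cost at most $k\log(n/k)\le\log\binom nk$ queries, and everything else costs $O(\beta\log^7k)$. The error is at most $0.12$.

For error $\delta$, test the output on $\lceil2^k\ln(2/\delta)\rceil$ uniform inputs disjoint from it, and start again if a zero appears. The expected number of rounds is at most $3/2$. By \eqref{eq:test}, each round accepts a wrong set with probability at most $\delta/2$.
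\end{proof}

\section{Lower bounds: Proof of Theorem~\ref{thm:lb}}

For (a) and (b), cut the algorithm off after $6q$ queries. It still succeeds with probability at least $1/2$. By averaging, it suffices to consider deterministic algorithms on a random instance. We may take $k$ large, since the counting bound covers bounded $k$. Unused coordinates are dummies.

\subsection{Guards}

\begin{lemma}\label{lem:guard}
Let $\gamma\ge1$ and $j=k-2\gamma$. Let $g$ be a function with $g(\varnothing)=1$, and let $X$ be a set of at most $2k-2$ of its coordinates. Suppose that:
\begin{itemize}
\item every zero of $g$ has a certificate of size at most $k$;
\item every other input has a certificate of size at most $j+\gamma-1$, and one of size at most $j$ if it is disjoint from $X$.
\end{itemize}
Split $X$ into sets $X_1,X_2$ of size at most $k-1$. Add disjoint sets $G_1,G_2$ of $\gamma$ new coordinates each, and define
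\[
f(y)=g(y)\wedge\bigwedge_{i=1,2}\big[\,y\cap G_i=\varnothing\ \text{ or }\ y\cap X_i\ne\varnothing\,\big].
\]
Then $\Cert(f)\le k$. Every certificate for $f$ at $\varnothing$ of size at most $k$ consists of $G_1\cup G_2$ and a certificate for $g$ at $\varnothing$ of size at most $j$.
\end{lemma}
\begin{proof}
A zero of $f$ is certified either as a zero of $g$, or by some $X_i$ together with one element of $G_i$.

Let $f(y)=1$. If $y$ misses $X$, use $j$ coordinates for $g$ and all $2\gamma$ new ones. If $y$ meets $X_1$, say, use $j+\gamma-1$ coordinates for $g$, one for the first bracket, and at most $\gamma$ for the second. Both totals equal $k$.

Each new coordinate, as a singleton, is a zero of $f$, so every certificate at $\varnothing$ contains all of them. On inputs that avoid the new coordinates, $f$ equals $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}(a)}

Take $\gamma=2$, $j=k-4$ and $|X|=2k-4$. For a uniformly random $k$-set $A\subseteq X$, define $g$ on subsets of $X$ by
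\[
g(y)=1\iff|y|<k\ \text{ or }\ y=A.
\]
A zero is certified by $k$ of its elements that form a set other than $A$. An input of size less than $k$ is certified by $j+1$ absent elements. The inputs $A$ and $\varnothing$ are certified by $X\setminus A$, which has size $j$. So Lemma~\ref{lem:guard} gives a function $f$ on $2k$ coordinates with $\Cert(f)\le k$.

If $S$ is a certificate for $g$ with $|S|\le j$, then $X\setminus S$ has size at least $k$ and is not a zero. Hence $X\setminus S=A$, and the algorithm must identify $A$. A query $y$ is answered as it would be for the plain threshold function, unless $y\cap X=A$. So $Q$ queries succeed with probability at most $(Q+1)/\binom{2k-4}k$, which forces $Q=\Omega(\beta)$.

In the original coordinates with $x^\star=1^n$, the function $g$ is monotone, and the $i$th bracket is $\mathrm{AND}(G_i)\vee\neg\mathrm{AND}(X_i)$. Thus two negations suffice. \qed

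\subsection{Proof of Theorem~\ref{thm:lb}(b)}

Let $w=\lfloor\sqrt k\rfloor$ and $\ell=\lceil\log w\rceil+7$. Fix disjoint sets $W$ and $U$ of sizes $w$ and $k$.

A \emph{needle} is a triple $(\sigma,b,c)$ with $\sigma\subseteq W$ and $b,c\in U$. An input $y$ \emph{satisfies} it if $y\cap W=\sigma$, $b\in y$ and $c\notin y$. A \emph{cell} is a list of $\ell$ needles $(\sigma_t,b_t,c_t)$. A query to a cell reveals whether $y$ satisfies at least one of them.

Split $[\ell]$ into two consecutive halves. A cell is \emph{regular} if both of the following hold:
\begin{itemize}
\item $b_t\ne c_t$ for all $t$;
\item for each half $I$ and each initial segment $J$ of $I$, including $\varnothing$ and $I$, some $u\in W$ has $\{t\in I:u\in\sigma_t\}=J$.
\end{itemize}

We use two distributions on cells.
\begin{itemize}
\item For a \emph{null} cell, choose all $\sigma_t,b_t,c_t$ independently and uniformly. Condition on regularity and on $\bigcap_t\sigma_t=\varnothing$.
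\item For a \emph{planted} cell, make the same independent choices and add one uniform $u^\star\in W$ to every $\sigma_t$. Condition on regularity.
\end{itemize}
In both cases regularity fails with probability at most $\ell/k+(\ell+2)(1-2^{-\lceil\ell/2\rceil})^{w-1}=o(1)$. In the first case, $\bigcap_t\sigma_t\ne\varnothing$ has probability at most $w2^{-\ell}\le2^{-7}$.

\begin{lemma}\label{lem:six}
If $y$ satisfies no needle of a regular cell, then at most six coordinates of $y$ certify this.
\end{lemma}
\begin{proof}
We use three coordinates for each half. Number its needles $1,\dots,e$. For $0\le i\le e$, choose $u_i\in W$ that lies in $\sigma_t$ exactly for $t\le i$. The coordinate $u_i$ rules out the needles $t\le i$ if $u_i\notin y$, and the needles $t>i$ if $u_i\in y$.

If $u_0\in y$ or $u_e\notin y$, one coordinate suffices. Otherwise there is an $i$ with $u_{i-1}\notin y$ and $u_i\in y$. These two coordinates rule out all needles but the $i$th, and one more coordinate rules out that one.
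\end{proof}

The two kinds of cell look alike until nearly all needles have been found, and finding them is a coupon collector's problem.

\begin{lemma}\label{lem:cell}
Let $\lambda=\lfloor\frac12\log\ell\rfloor$ and $q_0=\lfloor\lambda2^w/4000\rfloor$. For large $k$, no algorithm making $q_0$ queries distinguishes a null cell from a planted cell with advantage more than $0.1$.
\end{lemma}
\begin{proof}
Fix a deterministic algorithm. Drop the conditioning in both distributions, which changes the advantage by at most $2^{-7}+o(1)$.

We generate the pairs $(b_t,c_t)$ lazily. Draw independent uniform thresholds $\eta_t\in[0,1]$. At any time, let $\alpha_t$ be the fraction of pairs $(b,c)\in U^2$ for which no query so far satisfies $(\sigma_t,b,c)$. Needle $t$ is first satisfied by the query that takes $\alpha_t$ below $\eta_t$. At that moment, draw $(b_t,c_t)$ uniformly from the pairs which this query eliminated, and use it from then on. This produces the correct distribution of answers.

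Suppose that at most $\lambda$ queries have had $y\cap W=\sigma_t$. They split $U$ into at most $2^\lambda$ classes, and pairs within one class are not eliminated. By Cauchy--Schwarz, $\alpha_t\ge2^{-\lambda}\ge\ell^{-1/2}$.

Let $Z$ be the $20$ indices with the smallest thresholds. It is independent of the sets $\sigma_t$. With probability $1-o(1)$, all $t\in Z$ have $\eta_t\le\ell^{-1/2}$. Consider the \emph{reduced run}, which uses the same randomness but ignores the needles in $Z$. Call $\sigma\subseteq W$ \emph{heavy} if more than $\lambda$ queries of the reduced run have $y\cap W=\sigma$. At most $q_0/\lambda$ sets are heavy.

The real and reduced runs coincide if every $t\in Z$ has $\eta_t\le\ell^{-1/2}$ and $\sigma_t$ is not heavy. Given $Z$, the reduced run, and $u^\star$ in the planted case, each $\sigma_t$ with $t\in Z$ is uniform over at least $2^{w-1}$ sets. So under either distribution, the runs differ with probability at most
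\[
\frac{20q_0}{\lambda2^{w-1}}+o(1)\le0.01+o(1).
\]

The reduced run depends only on $(\sigma_t)_{t\notin Z}$ and on randomness that has the same law in both cases. Let $Y=|\bigcap_{t\notin Z}\sigma_t|$, and take expectations in the null case. Then $Y$ is binomial with $\E Y=w2^{20-\ell}\ge2^{12}$, and the likelihood ratio of planted to null for $(\sigma_t)_{t\notin Z}$ is $Y/\E Y$. So the two reduced runs have total variation distance at most
\[
\tfrac12\,\E\,\big|Y/\E Y-1\big|\le\frac1{2\sqrt{\E Y}}\le2^{-7}.
\]
The total advantage is at most $0.02+2\cdot2^{-7}+o(1)<0.1$.
\end{proof}

\paragraph{The hard function.} Take $\gamma=7$, $j=k-14$ and $r=k-w-2$. Let $V$ be a new set of size $j-1+r$, and let $\mathcal A$ be the family of its $r$-subsets. Since $w\le\sqrt k$,
\[
|\mathcal A|=\binom{2k-w-17}{k-15}=\Theta(\beta2^{-w}).
\]
Attach a planted cell to one uniformly random $A^\star\in\mathcal A$, and independent null cells to the other members. Define $g$ on subsets of $V\cup W\cup U$ by letting $g(y)=0$ exactly in the following cases:
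\begin{enumerate}
\item[(i)] $|y\cap V|\ge r+1$;
\item[(ii)] $|y\cap V|\ge r-1$ and $W\subseteq y$;
\item[(iii)] $y\cap V\in\mathcal A$, and $y$ satisfies a needle of the cell attached to $y\cap V$.
\end{enumerate}

We check the hypotheses of Lemma~\ref{lem:guard} with $X=V\cup W$, which has size $2k-17$. The three kinds of zero are certified by $r+1$, by $r-1+w$, and by $r+w+2=k$ coordinates. In case (iii) it suffices to fix the $r$ elements of $y\cap V$ and the needle, since adding an element of $V$ leads to case (i).

Now let $g(y)=1$.
\begin{itemize}
\item If $|y\cap V|\le r-2$, use $j+1$ absent elements of $V$.
\item If $|y\cap V|=r-1$, use the $j$ absent elements of $V$ and one absent element of $W$.
\item If $|y\cap V|=r$, use the $j-1$ absent elements of $V$, one absent element of $W$, and the coordinates from Lemma~\ref{lem:six}. This is at most $j+6$ in all.
\item If $y$ misses $X$, use $(V\setminus A^\star)\cup\{u^\star\}$, which has size $j$.
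\end{itemize}
So the lemma gives a function $f$ on $3k-3$ coordinates with $\Cert(f)\le k$.

Let $S$ be a certificate for $g$ with $|S|\le j$. By (i), $|S\cap V|\ge j-1$. By (ii), $(V\setminus S)\cup W$ is a zero, so $S$ meets $W$. Hence $S=(V\setminus A)\cup\{u\}$ for some $A\in\mathcal A$ and $u\in W$. If the cell at $A$ had a needle with $u\notin\sigma_t$, then $A\cup\sigma_t\cup\{b_t\}$ would be a zero disjoint from $S$. So that cell is not null, and $A=A^\star$. The algorithm must therefore name $A^\star$.

\paragraph{Finding the planted cell.} A query to $f$ can be answered with at most one query to one cell. Consider an algorithm that makes $Q$ queries. Let $E_A$ be the event that it names $A$ or makes more than $q_0$ queries to the cell at $A$. When all cells are null,
\[
\sum_{A\in\mathcal A}\Pr[E_A]\le1+Q/q_0.
\]
Whether $E_A$ occurs can be decided with $q_0$ queries to the cell at $A$, by simulating the other cells. By Lemma~\ref{lem:cell}, planting at $A$ raises $\Pr[E_A]$ by at most $0.1$. The success probability is thus at most $(1+Q/q_0)/|\mathcal A|+0.1$. For this to reach $1/2$ we need
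\[
Q=\Omega(q_0|\mathcal A|)=\Omega(\beta\log\ell)=\Omega(\beta\log\log k).
\]
This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:lb}(c)}

By part (a), we may assume that $\delta\le2^{-12}$. Put $\tau=16q2^{-k}$. If $2^\tau>n/4$, we are done because $\delta\ge1/n$. So assume that $2^\tau\le n/4$.

Choose $k-2$ distinct coordinates uniformly, and assign each to $P$ or $N$ by a fair coin. Then choose two further distinct coordinates $b,c$ uniformly, and put $b$ in $P$ and $c$ in $N$. Let $f$ be $0$ exactly on $(P,N)$. Then $\Cert(f)\le k$ and $f(\varnothing)=1$.

Run the algorithm on the constant function $1$. With probability at least $1/2$ over its coins, it makes at most $2q$ queries. Fix such coins, and let $S$ be the output, where $|S|\le k$.

The first $k-2$ coordinates avoid $S$ with probability at least $1-k^2/n\ge7/8$. The expected number of queries that agree with $(P,N)$ on these coordinates is at most $\tau/2$. So with probability at least $3/8$, the coordinates avoid $S$ and at most $\tau$ queries agree.

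In that case, these queries split the $n'\ge n/2$ coordinates that are neither chosen nor in $S$ into at most $2^\tau$ classes. The coordinates $b$ and $c$ fall in the same class with probability at least
\[
\frac{n'^2\,2^{-\tau}-n'}{n^2}\ge2^{-\tau-3}.
\]
If they do, no query is a zero of $f$. The algorithm then outputs $S$ on $f$ as well, although $(P,N)$ refutes $S$. Hence $\delta\ge2^{-\tau-6}$, which gives $q\ge2^{k-4}(\log(1/\delta)-6)=\Omega(2^k\log(1/\delta))$. \qed

\end{document}
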